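\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pure}{\mathrm{pur}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\bbZ}{\mathbb Z}
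\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfK}{\mathbf K}

\title{Adjoints in homotopy categories and filtered colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An additive functor between Grothendieck categories induces a left adjoint between their homotopy categories of complexes if and only if it preserves filtered colimits. We prove this in a form that contains Krause's criterion for full subcategories, and we deduce a universal property of the pure derived category. For arbitrary locally presentable additive categories the same equivalence holds if $0^\#$ does not exist, and it fails if there is a strongly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Adjoints between homotopy categories of complexes cannot in general be obtained from Brown representability, which fails for $\bfK(\Mod A)$ unless the ring $A$ is pure semisimple \cite{MS}. Building on work of El Bashir \cite{El} and Neeman \cite{Ne2010}, Krause found a substitute \cite[Theorems~2.1 and 3.3]{Kr}. Let $\A$ be a locally presentable additive category, and let $\B$ be a full additive subcategory closed under filtered colimits and under $\alpha$-pure subobjects or $\alpha$-pure quotients for some regular cardinal $\alpha$. Then right $\B$-approximations exist, and the inclusion $\bfK(\B)\to\bfK(\A)$ has a right adjoint.

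This is a sufficient condition, and it concerns inclusions. Our main result gives a necessary and sufficient condition for arbitrary additive functors.

\begin{thm}\label{th:main}
Let $\A$ be an accessible additive category with filtered colimits, and let $\C$ be a Grothendieck abelian category or a locally finitely presented additive category. For an additive functor $F\colon\A\to\C$, the induced functor $\bfK(F)\colon\bfK(\A)\to\bfK(\C)$ has a right adjoint if and only if $F$ preserves filtered colimits.
\end{thm}

The functor $F$ is not assumed to be exact on either side, or to be accessible. The condition is sufficient for every additive category $\C$, and Theorem~\ref{th:adj} states this in a form that includes Krause's theorem. The condition is necessary even when $\A$ is not accessible.

The proof also applies to exact functors that are not defined degreewise. Krause showed that the pure derived category $\bfD_\pure(\Mod A)$ is compactly generated and that the canonical functor from $\bfK(\Mod A)$ has a right adjoint. It turns out to be universal with these properties.

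\begin{thm}\label{th:pure}
Let $A$ be a ring and $\T$ a compactly generated triangulated category. An exact functor $\bfK(\Mod A)\to\T$ has a right adjoint if and only if it preserves coproducts and factors through $\bfD_\pure(\Mod A)$.
\end{thm}

One would like to have Theorem~\ref{th:main} for all locally presentable targets, and likewise a converse of Krause's theorems for subcategories. Both statements are independent of ZFC, provided that a strongly compact cardinal is consistent.

\begin{thm}\label{th:indep}
The following statements are true if $0^\#$ does not exist, for instance if $V=L$. Both are false if there is a strongly compact cardinal.
\begin{enumerate}
\item For every additive functor $F$ between locally presentable additive categories, $\bfK(F)$ has a right adjoint if and only if $F$ preserves filtered colimits.
\item Let $\B$ be a full additive subcategory of a locally presentable additive category $\A$, closed under $\alpha$-pure quotients for some $\alpha$. Then the following are equivalent: $\B$ is closed under filtered colimits; $\bfK(\B)\to\bfK(\A)$ has a right adjoint; every object of $\A$ has a right $\B$-approximation.
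\end{enumerate}
\end{thm}

Some comments on earlier work are in order. Krause's approximation theorem is developed further by Positselski and Rosick\'y \cite{PR}. Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite{SS} construct adjoints by the small object argument. Their method reaches classes like the projective modules, which need not have filtered colimits and are not covered here. For modules and $\alpha=\aleph_0$, the part of Theorem~\ref{th:indep}(2) about approximations follows in ZFC from work of Holm and J{\o}rgensen \cite{HJ}. Our proof of sufficiency adapts the argument of El Bashir and Krause, and most of the work goes into necessity. There we use a version of the tree modules, and of Hunter's counting argument, by which \v{S}aroch solved Auslander's problem on right almost split maps \cite{Sa}.

Sections~\ref{se:approx} and \ref{se:adj} treat approximations and the existence of adjoints. In Section~\ref{se:pinj} we study pure-injective objects of homotopy categories and complete the proof of Theorem~\ref{th:main}. Theorem~\ref{th:pure} follows in Section~\ref{se:pure}. These proofs take place in ZFC. The last two sections contain the two halves of Theorem~\ref{th:indep}.

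\section{Right approximations}\label{se:approx}

A \emph{right $\B$-approximation} of an object $Y$ is a morphism $G\to Y$ with $G\in\B$ through which all morphisms from objects of $\B$ to $Y$ factor. We need the same notion with $\Hom_\A(-,Y)$ replaced by a more general functor. Call an additive functor $H\colon\A^\op\to\Ab$ \emph{continuous} if it takes filtered colimits in $\A$ to limits.

\begin{thm}\label{th:approx}
Let $\A$ be an accessible additive category with filtered colimits, and let $\B$ be a full additive subcategory closed under filtered colimits and under $\alpha$-pure quotients for some regular cardinal $\alpha$. For each continuous functor $H\colon\A^\op\to\Ab$ there are $G\in\B$ and a natural transformation $\Hom_\A(-,G)\to H$ which is surjective at every object of $\B$.
\end{thm}

We use \cite{AR} as a reference for accessible categories. A morphism $X\to X'$ is an \emph{$\alpha$-pure epimorphism} if every morphism from an $\alpha$-presentable object to $X'$ lifts to $X$. In a locally $\alpha$-presentable category this agrees with the definition in \cite{Kr}. For locally presentable $\A$, each of Krause's two purity hypotheses implies ours, after enlarging $\alpha$ \cite[Proposition~2.5]{Kr}. The proof rests on the following result of El Bashir.

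\begin{prop}[{\cite[Theorem~2.1]{El}, \cite[Proposition~2.3]{Kr}}]\label{pr:El}
Let $Y$ be a module over a small additive category and $\alpha$ a regular cardinal. Up to isomorphism, there is only a set of morphisms $M\to Y$ that factor through no non-invertible $\alpha$-pure epimorphism $M\to M'$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
Enlarging $\alpha$, we may assume that $\A$ is $\alpha$-accessible. Let $\A_\alpha$ be the category of $\alpha$-presentable objects. The restricted Yoneda functor $h\colon\A\to\Mod\A_\alpha$ is fully faithful and preserves monomorphisms and $\alpha$-filtered colimits. Its image consists of the $\alpha$-filtered colimits of representable modules. These are the modules $M$ such that each morphism from an $\alpha$-presentable module to $M$ factors through a representable one. Hence the image is closed under $\alpha$-pure quotients. For $Y=H|_{\A_\alpha}$ we have $H(X)\cong\Hom(hX,Y)$, since both sides agree on $\A_\alpha$ and take $\alpha$-filtered colimits to limits.

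Call a pair $(X,x)$ with $x\in H(X)$ \emph{reduced} if every $\alpha$-pure epimorphism $u\colon X\to X'$ with $x$ in the image of $H(u)$ is invertible. By the preceding paragraph and Proposition~\ref{pr:El}, the reduced pairs form a set up to isomorphism.

Now let $X_0\in\B$ and $x_0\in H(X_0)$. We construct a transfinite chain in $\B$ together with compatible elements $x_i\in H(X_i)$. If $(X_i,x_i)$ is not reduced, let $X_i\to X_{i+1}$ and $x_{i+1}$ witness this. At limit ordinals take the colimit and use that $H$ is continuous.

We claim that the construction stops. The functor $h$ takes $\alpha$-pure epimorphisms to epimorphisms. So they are epimorphisms with the left lifting property against monomorphisms, and the same follows for each composite $X_0\to X_i$. By \cite[2.29, 2.33]{AR} there is a cardinal $\beta$ such that every morphism starting in $X_0$ factors through a $\beta$-presentable subobject of its target. Thus all $X_i$ are $\beta$-presentable. If the construction did not stop, then $X_i$ and $X_j$ would be isomorphic under $X_0$ for some $i<j$. Since $X_0\to X_i$ is an epimorphism, $X_i\to X_j$ would be a split monomorphism. Then $X_i\to X_{i+1}$ would be invertible, a contradiction.

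So $x_0$ comes from a reduced pair in $\B$. Let $G$ be the coproduct of the objects in a representative set of such pairs. As $H$ takes coproducts to products, the pairs determine an element of $H(G)$, and this gives the transformation.
\end{proof}

\section{Right adjoints}\label{se:adj}

We write $\bfC(\A)$ for the category of cochain complexes in $\A$ and $\bfK(\A)$ for its homotopy category. Objects of $\A$ are viewed as complexes concentrated in degree zero. Krause's theorem is the case of the next result where $\A$ is locally presentable and $F$ is the identity.

\begin{thm}\label{th:adj}
Let $\B\subseteq\A$ be as in Theorem~\ref{th:approx}, for instance $\B=\A$. Let $\C$ be any additive category and $F\colon\A\to\C$ an additive functor preserving filtered colimits. Then the induced functor $\bfK(\B)\to\bfK(\C)$ has a right adjoint.
\end{thm}

For an inclusion, one approximation suffices by \cite[Proposition~1.4]{Ne2010}. For a general functor we also approximate the null-homotopies.

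\begin{proof}
The category $\bfC(\A)$ is accessible, being defined by the equation $d^2=0$ in a category of diagrams \cite[2.39, 2.76]{AR}. It has filtered colimits, which are formed degreewise. If $C\in\A$ is $\alpha$-presentable, then $X\mapsto\Hom_\A(C,X^n)$ is represented by an $\alpha$-presentable complex. So an $\alpha$-pure epimorphism of complexes is one in each degree, and Theorem~\ref{th:approx} applies to $\bfC(\B)\subseteq\bfC(\A)$.

Fix a complex $Y$ in $\C$. The functor $\Hom_{\bfC(\C)}(F-,Y)$ is continuous. We obtain $G\in\bfC(\B)$ and $\varepsilon\colon FG\to Y$ such that each cochain map $FX\to Y$ with $X\in\bfC(\B)$ has the form $\varepsilon\circ Fu$. Next consider the kernel $H(X)$ of the map
\begin{align*}
\Hom_{\bfC(\A)}(X,G)\times\prod_n\Hom_\C(FX^n,Y^{n-1})&\longrightarrow\Hom_{\bfC(\C)}(FX,Y),\\
(u,s)&\longmapsto\varepsilon\circ Fu-(ds+sd).
\end{align*}
The functor $H$ is again continuous. A second application of Theorem~\ref{th:approx} yields $v\colon G'\to G$ in $\bfC(\B)$ such that
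\[
\Hom_{\bfK(\B)}(-,G')\longrightarrow\Hom_{\bfK(\B)}(-,G)\longrightarrow\Hom_{\bfK(\C)}(F-,Y)\longrightarrow0
\]
is exact.

We now work in the homotopy categories. Let $q\colon G\to G''$ be the cone of $v$. Since $\varepsilon\circ Fv=0$, the morphism $\varepsilon$ factors through $Fq$. Hence $\varepsilon=\varepsilon\circ F(wq)$ for some $w\colon G''\to G$. As $wqv=0$, the endomorphism $wq$ induces a section of the epimorphism in the above sequence. Idempotents split in $\bfK(\B)$ because it has coproducts \cite[Proposition~1.6.8]{Ne}. Therefore $\Hom_{\bfK(\C)}(F-,Y)$ is representable.
\end{proof}

\begin{exm}
Let $f\colon\mathbb X\to\mathbb Y$ be a morphism of schemes. By \cite[Example~2.6]{Kr} the theorem applies to flat sheaves, so $f^*\colon\bfK(\Flat\mathbb Y)\to\bfK(\Qcoh\mathbb X)$ has a right adjoint. For $f=\id$ this is \cite[Theorem~1.1]{Kr}. If $f$ is quasi-compact and quasi-separated, then $f_*$ preserves filtered colimits. Thus the underived functor $f_*\colon\bfK(\Qcoh\mathbb X)\to\bfK(\Qcoh\mathbb Y)$ has a right adjoint, although $f_*$ is usually not right exact on sheaves.
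\end{exm}

\begin{rem}
Accessibility cannot be omitted. Let $\A_0$ be the category of families $(V_i)$ of vector spaces over a field $k$, indexed by the ordinals and zero outside a set. The functor $(V_i)\mapsto\bigoplus_iV_i$ preserves colimits. A right adjoint on homotopy categories would take $k$ to a complex that is non-zero at every ordinal, which is impossible.

For subcategories of locally presentable additive categories, the purity hypothesis can be omitted exactly when Vop\v{e}nka's principle holds. That the principle suffices is known from \cite[Theorem~6.17]{AR}; see \cite{El,PR}. If it fails, then there is a large rigid class of graphs. The embedding of G\"obel and Prze\'zdziecki \cite{GP}, which linearises Hom-sets, turns it into a proper class of representations $M_i$ of the four subspace quiver with $\Hom(M_i,M_i)=k$ and $\Hom(M_i,M_j)=0$ for $i\ne j$. The functor $(V_i)\mapsto\bigoplus_iV_i\otimes_kM_i$ is then fully faithful, and its image $\B$ is closed under colimits. An injective cogenerator receives non-zero maps from all $M_i$, so it has no right $\B$-approximation.
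\end{rem}

\section{Pure-injective objects}\label{se:pinj}

An object $G$ of an additive category is \emph{pure-injective} if for every set $S$ the power $G^S$ exists and there is a morphism $\sigma\colon G^S\to G$ whose composite with each coordinate inclusion $G\to G^S$ is the identity. For modules this is the criterion of Jensen and Lenzing; its use as a definition follows \cite{SS2}. Right adjoints between additive categories preserve pure-injective objects.

\begin{thm}\label{th:pinj}
Let $\A$ be an additive category with filtered colimits and $G$ a pure-injective object of $\bfK(\A)$. Then the functor $\Hom_{\bfK(\A)}(-,G)\colon\bfC(\A)^\op\to\Ab$ is continuous.
\end{thm}

A functor preserves filtered colimits once it preserves colimits of chains indexed by infinite regular cardinals \cite[1.5--1.7]{AR}, and similarly for closure of subcategories. So we fix such a cardinal $\mu$. We begin with a form of \v{S}aroch's tree modules \cite[\S3]{Sa} that makes sense without kernels or products.

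A \emph{$\mu$-module} is a functor $\mu^\op\to\Ab$. For $i<\mu$ let $h_i$ be the representable one, so $h_i(j)=\bbZ$ for $j\le i$ and $h_i(j)=0$ otherwise. Coproducts of the $h_i$ are called \emph{free}, and filtered colimits of free modules are called \emph{flat}. The constant module $\bbZ=\colim h_i$ is flat.

A \emph{tree} is a non-empty set $T$ of sequences of length at most $\mu$ which is closed under restriction. We write $t|i$ for the restriction of $t$ to $i$, with $t|i=t$ if $i$ exceeds the length $\ell(t)$. The \emph{path} $[t]$ is the tree of all restrictions of $t$. Let $S=S(T)$ be the set of \emph{branches}, that is, of sequences of length $\mu$, and put $T^\circ=T\setminus S$.

The map $t\mapsto t|i$ induces an idempotent endomorphism $\tau_i$ of the free abelian group $\bbZ[T]$. Its kernel $L(T)(i)$ is spanned by the elements $t-t|i$. These kernels decrease with $i$ and form a $\mu$-module $L(T)$. The projection $\bbZ[T]\to\bbZ[S]$ gives an exact sequence of $\mu$-modules
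\[
E(T)\colon\quad 0\longrightarrow L(T^\circ)\longrightarrow L(T)\longrightarrow\bbZ^{(S)}\longrightarrow0.
\]

\begin{lem}\label{le:free}
Let $T$ be a tree and $t$ a sequence with $T\cap[t]=[t|m]$ for some $m\le\ell(t)\le\mu$. Then
\[
L(T\cup[t])=L(T)\oplus\bigoplus_{m\le i<\ell(t)}h_i,
\]
where $h_i$ is generated by $t-t|i$. The module $L(T)$ is flat for every tree $T$.
\end{lem}

\begin{proof}
The elements $t-t|i$ with $m\le i<\ell(t)$ form a basis of a complement of $\bbZ[T]$ in $\bbZ[T\cup[t]]$. The idempotent $1-\tau_j$ preserves $\bbZ[T]$ and takes $t-t|i$ to $t-t|\max(i,j)$. This proves the first assertion. Two paths intersect in a path, so $L(T)$ is free when $T$ is a finite union of paths. Every tree is a directed union of such trees, and $L$ preserves directed unions.
\end{proof}

For a path of length $\mu$ we obtain the sequence
\[
E\colon\quad0\longrightarrow\Omega\longrightarrow P\longrightarrow\bbZ\longrightarrow0.
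\]
Here $P=\bigoplus_{i<\mu}h_i$ has generators $e_i$, and $\Omega$ is the union of the chain of free submodules $\Omega_j$ with bases $e_i-e_j$ ($i<j$).

Let $U\subseteq T$ be a subtree such that each $t\in T$ has a longest restriction in $U$. The resulting retraction $T\to U$ commutes with all $\tau_i$. So it induces a morphism $E(T)\to E(U)$, which on the last terms is the projection onto $\bbZ^{(S(U))}$. In particular, each branch $\eta$ gives an inclusion $\iota_\eta\colon E\to E(T)$ and a retraction $\rho_\eta\colon E(T)\to E$. Two morphisms of short exact sequences that agree on the last terms are homotopic. Hence
\begin{equation}\label{eq:orth}
\rho_\eta\iota_\eta=\id\qquad\text{and}\qquad\rho_\eta\iota_\zeta\simeq0\quad\text{for }\eta\ne\zeta.
\end{equation}

Now let $X=(X_i)_{i<\mu}$ be a chain in $\bfC(\A)$ with colimit $\bar X$. For a flat $\mu$-module $M$, define a complex $M\otimes X$ by
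\[
\Hom(M\otimes X,Y)\cong\Hom(M,\Hom(X,Y)).
\]
It exists because $h_i\otimes X=X_i$ and $\bfC(\A)$ has filtered colimits. The functor $-\otimes X$ is additive, preserves filtered colimits, and is computed degreewise. We have $\bbZ\otimes X=\bar X$. Place the terms of $E(T)$ in degrees $-2,-1,0$ and write $E(T)\otimes X$ for the total complex. The relations \eqref{eq:orth} persist after tensoring with $X$.

Given a complex $G$, consider the $\mu$-module $N=N(X,G)$ with
\[
N(i)=\prod_{m,n}\Hom_\A(X_i^m,G^n).
\]
The component of a cochain map $f\colon E(T)\otimes X\to G$ on $L(T^\circ)\otimes X$ corresponds to a morphism $f^\circ\colon L(T^\circ)\to N$.

\begin{lem}\label{le:det}
The homotopy class of $f$ is determined by $f^\circ$.
\end{lem}

\begin{proof}
In each degree, $\pi\colon L(T)\otimes X\to\bar X^{(S)}$ is a cokernel of $L(T^\circ)\otimes X\to L(T)\otimes X$. Suppose that $f^\circ=0$. Since $f$ is a cochain map, its middle component vanishes on $L(T^\circ)\otimes X$. So it equals $s\pi$ for a graded map $s$. Using $s$ as a homotopy, we may assume that the middle component is zero as well. The last component $c$ then satisfies $c\pi=0$, and therefore $c=0$.
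\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pinj}]
Put $H=\Hom_{\bfK(\A)}(-,G)$ and fix a chain $X$ as above. Choose a strong limit cardinal $\lambda$ of cofinality $\mu$ which exceeds $\mu$ and all $|N(i)|$. Let $T$ be the tree of all sequences in $\lambda$ of length at most $\mu$. Then $|T^\circ|=\lambda$ and $|S|=\lambda^\mu=2^\lambda$. There are at most $2^\lambda$ morphisms $L(T^\circ)\to N$. With Lemma~\ref{le:det} this gives
\begin{equation}\label{eq:bound}
|H(E(T)\otimes X)|\le2^\lambda\qquad\text{and}\qquad|H((L(T^\circ)\otimes X)[1])|\le2^\lambda.
\end{equation}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $x\colon U\to G$, $a_\eta\colon U\to Z$ and $z_\eta\colon Z\to G$ ($\eta\in S$) be morphisms in $\bfK(\A)$ with $z_\eta a_\eta=x$ and $z_\eta a_\zeta=0$ for $\eta\ne\zeta$. If $|H(Z)|\le2^\lambda$, then $x=0$.
\end{itemize}
Indeed, for $\chi\colon S\to\{0,1\}$ let $z_\chi$ be the composite of $(\chi(\eta)z_\eta)_\eta\colon Z\to G^S$ with $\sigma$. Then $z_\chi a_\eta=\chi(\eta)x$. If $x\ne0$, we obtain $2^{2^\lambda}$ distinct elements of $H(Z)$.

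First let $x\in H(E\otimes X)$. By \eqref{eq:orth} and \eqref{eq:bound} we may apply $(*)$ with $a_\eta=\iota_\eta$ and $z_\eta=x\rho_\eta$. Thus $H(E\otimes X)=0$. The shifts of $G$ are also pure-injective, so $H$ vanishes on all shifts of $E\otimes X$.

Next we show that $H(\bar X)\to\lim H(X_i)$ is injective. An element $x$ of the kernel vanishes on $P\otimes X=\coprod_iX_i$. So it extends to an element $x'\in H(W)$, where $W$ is the cone of $P\otimes X\to\bar X$. Let $Z$ be the cone of $L(T)\otimes X\to\bar X^{(S)}$. The exact triangle
\[
(L(T^\circ)\otimes X)[1]\longrightarrow Z\longrightarrow E(T)\otimes X\longrightarrow(L(T^\circ)\otimes X)[2]
\]
and \eqref{eq:bound} show that $|H(Z)|\le2^\lambda$. Let $a_\eta\colon\bar X\to\bar X^{(S)}\to Z$ be given by the $\eta$th inclusion, and let $z_\eta$ be the map $Z\to W$ induced by $\rho_\eta$, followed by $x'$. Then $(*)$ gives $x=0$.

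It remains to prove surjectivity. An element of $\lim H(X_i)$ is an element $p\in H(P\otimes X)$ that vanishes on each $\Omega_j\otimes X$. Injectivity has been proved for all chains, in particular for $(\Omega_j\otimes X)_{j<\mu}$. So $p$ vanishes on $\Omega\otimes X$ and extends to the cone $W'$ of $\Omega\otimes X\to P\otimes X$. The cone of the canonical map $W'\to\bar X$ is $E\otimes X$. Hence $H(\bar X)\cong H(W')$, and $p$ comes from $H(\bar X)$.
\end{proof}

\begin{cor}\label{co:nec}
Let $F\colon\A\to\C$ be an additive functor between additive categories with filtered colimits. Suppose that the functors $\Hom_\C(-,Y)$ with $Y$ pure-injective jointly reflect isomorphisms. If $\bfK(F)$ has a right adjoint $R$, then $F$ preserves filtered colimits.
\end{cor}

\begin{proof}
A pure-injective object $Y$ of $\C$ is pure-injective in $\bfK(\C)$, so $RY$ is pure-injective in $\bfK(\A)$. By Theorem~\ref{th:pinj}, the functor $\Hom_\C(F-,Y)\cong\Hom_{\bfK(\A)}(-,RY)$ is continuous on $\A$. Thus $\Hom_\C(-,Y)$ inverts the canonical morphism $\colim FX_i\to F(\colim X_i)$ for each filtered diagram.
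\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sufficiency is Theorem~\ref{th:adj}. In a Grothendieck category the morphisms $Y^{(S)}\to Y^S$ are monomorphisms. So an injective cogenerator is pure-injective, and necessity follows from Corollary~\ref{co:nec}.

If $\C$ is locally finitely presented, then the restricted Yoneda functor $h\colon\C\to\Mod(\fp\C)$ is fully faithful and preserves filtered colimits. By Theorem~\ref{th:adj}, $\bfK(h)$ has a right adjoint. If $\bfK(F)$ has one, then so does $\bfK(hF)$. By the first case $hF$ preserves filtered colimits, and therefore $F$ does.
\end{proof}

\begin{exm}
For a module $M$ over a ring $A$, the functor
\[
\Hom_A(M,-)\colon\bfK(\Mod A)\longrightarrow\bfK(\Ab)
\]
has a right adjoint if and only if $M$ is finitely presented. It preserves coproducts as soon as $M$ is finitely generated.
\end{exm}

\section{The pure derived category}\label{se:pure}

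Let $A$ be a ring. A complex $X$ of $A$-modules is \emph{pure acyclic} if $\Hom_A(C,X)$ is acyclic for all finitely presented modules $C$. The category $\bfD_\pure(\Mod A)$ is the Verdier quotient of $\bfK(\Mod A)$ by these complexes. We use the fact that every pure acyclic complex is a filtered colimit of contractible complexes \cite{Em}.

\begin{proof}[Proof of Theorem~\ref{th:pure}]
Let $\Phi\colon\bfK(\Mod A)\to\T$ be exact with right adjoint $R$. Then $\Phi$ preserves coproducts. For a compact object $C$ of $\T$, let $Y_C$ represent $\Hom_\bbZ(\Hom_\T(C,-),\bbQ/\bbZ)$. The power $Y_C^S$ represents the corresponding functor with $(\bbQ/\bbZ)^S$ in place of $\bbQ/\bbZ$. Since $\bbQ/\bbZ$ is pure-injective, so are $Y_C$ and $RY_C$. If $X=\colim X_i$ is a filtered colimit of contractible complexes, then Theorem~\ref{th:pinj} gives
\[
\Hom_\T(\Phi X,Y_C)\cong\lim\Hom_{\bfK(\Mod A)}(X_i,RY_C)=0.
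\]
Thus $\Hom_\T(C,\Phi X)=0$ for all compact $C$, and $\Phi X=0$. So $\Phi$ annihilates the pure acyclic complexes.

Conversely, suppose that $\Phi$ preserves coproducts and equals $\bar\Phi Q$, where $Q$ is the quotient functor. By \cite[Theorems~1.2 and 1.3]{Kr}, $Q$ has a right adjoint and $\bfD_\pure(\Mod A)$ is compactly generated. As $Q$ preserves coproducts and is surjective on objects, $\bar\Phi$ preserves coproducts. So $\bar\Phi$ has a right adjoint by Brown representability \cite[Theorem~8.4.4]{Ne}, and hence $\Phi$ has one.
\end{proof}

\section{Locally presentable targets}\label{se:lp}

A locally presentable category need not have enough pure-injective objects for Corollary~\ref{co:nec} to apply. We compensate for this by choosing the tree more carefully.

\begin{thm}\label{th:sharp}
Suppose that $0^\#$ does not exist. Let $\C$ be a locally presentable additive category.
\begin{enumerate}
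\item Let $\A$ be an additive category with filtered colimits and $F\colon\A\to\C$ an additive functor. If $\bfK(F)$ has a right adjoint, then $F$ preserves filtered colimits.
\item Let $\B\subseteq\C$ be a full additive subcategory closed under $\alpha$-filtered colimits for some $\alpha$. If every object of $\C$ has a right $\B$-approximation, then $\B$ is closed under filtered colimits.
\end{enumerate}
\end{thm}

We need two results from set theory. Let $\lambda$ be a singular strong limit cardinal and $\kappa=\lambda^+$. If $0^\#$ does not exist, then Jensen's covering theorem implies $2^\lambda=\kappa$ and the principle $\square_\lambda$ \cite[Chapter~V]{De}. The latter provides closed unbounded sets $C_\gamma\subseteq\gamma$ of order type $\otp C_\gamma\le\lambda$, for the limit ordinals $\gamma<\kappa$, such that $C_\beta=C_\gamma\cap\beta$ whenever $\beta$ is a limit point of $C_\gamma$. Secondly, by Shelah \cite{Sh}, the equality $2^\lambda=\kappa$ implies $\diamondsuit_\Sigma$ for every stationary set $\Sigma\subseteq\kappa$ of ordinals whose cofinality differs from that of $\lambda$.

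Constructions from such principles are classical for almost free modules \cite{EM}; see \cite{BS} for related applications to covers. We keep the notation of Section~\ref{se:pinj}.

\begin{prop}\label{pr:tree}
Suppose that $0^\#$ does not exist, and let $N$ be a $\mu$-module. For arbitrarily large regular cardinals $\kappa$ there is a tree $T$, the union of a chain of subtrees $(T_\gamma)_{\gamma<\kappa}$, with the following properties.
\begin{enumerate}
\item Each $t\in T$ has a longest restriction in $T_\gamma$, and $L(T_\gamma)$ is free.
\item There are morphisms $\psi_\eta\colon\Omega\to N$ \textup($\eta\in S$\textup) such that each morphism $\varphi\colon L(T^\circ)\to N$ satisfies $\varphi\iota_\eta=\psi_\eta$ for some $\eta\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a singular strong limit cardinal $\lambda$ of cofinality different from $\mu$ which exceeds $\mu$ and all $|N(i)|$. Put $\kappa=\lambda^+$ and fix sets $C_\gamma$ as above. The ordinals of cofinality $\mu$ are stationary in $\kappa$, and at most $\lambda$ order types occur. So for some $\theta$ of cofinality $\mu$ the set $\Sigma=\{\delta\mid\otp C_\delta=\theta\}$ is stationary. Fix a strictly increasing continuous map $c\colon\mu+1\to\theta+1$ with $c(\mu)=\theta$. The set $\Theta$ of its values at non-zero limit ordinals is closed. Put $\Gamma=\{\gamma\mid\otp C_\gamma\in\Theta\}$.

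For $\gamma\in\Gamma$ with $\otp C_\gamma=c(\ell)$, define a sequence $\eta_\gamma$ of length $\ell$ by
\[
\eta_\gamma(i)=C_\gamma(c(i))+1,
\]
where $C_\gamma(\xi)$ is the $\xi$th element of $C_\gamma$. This sequence is strictly increasing with supremum $\gamma$. By the coherence of the $C_\gamma$, its proper restrictions of limit length are precisely the $\eta_\beta$ where $\beta<\gamma$ is a limit point of $C_\gamma$ lying in $\Gamma$.

Let $T=\bigcup_{\gamma\in\Gamma}[\eta_\gamma]$. Its branches are the $\eta_\delta$ with $\delta\in\Sigma$. Let $T_\gamma$ consist of the sequences in $T$ with all values at most $\gamma$, and put $T_{<\gamma}=\bigcup_{\beta<\gamma}T_\beta$. Clearly each $t\in T$ has a longest restriction in $T_\gamma$. All values are successor ordinals, so $T_0=\{\varnothing\}$, and for a limit ordinal $\gamma$ we have
\begin{equation}\label{eq:limit}
T_\gamma=T_{<\gamma}\cup\{\eta_\gamma\}\quad\text{if }\gamma\in\Gamma,\qquad T_\gamma=T_{<\gamma}\quad\text{otherwise}.
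\end{equation}

(1) Call an inclusion of trees $U\subseteq U'$ \emph{free} if $L(U')$ is the direct sum of $L(U)$ and a free module. Free inclusions are closed under continuous transfinite composition. We show by induction on $\gamma$ that $T_\beta\cup W\subseteq T_\gamma\cup W$ is free for all $\beta<\gamma$ and all finite unions $W$ of paths in $T$. The case $\beta=0$, $W=\varnothing$ gives the assertion.

Let $\gamma=\gamma'+1$. By induction we may assume $\beta=\gamma'$. Each element of $T_\gamma\setminus T_{\gamma'}$ extends an element of $T_{\gamma'}$ by the single value $\gamma$. Adjoin these one at a time and use Lemma~\ref{le:free}.

Let $\gamma$ be a limit ordinal. If $\gamma\in\Gamma$, put $W'=W\cup[\eta_\gamma]$ and $Q=C_\gamma$. The tree $T_\beta\cup W$ meets $[\eta_\gamma]$ in a path, so $T_\beta\cup W\subseteq T_\beta\cup W'$ is free by Lemma~\ref{le:free}. If $\gamma\notin\Gamma$, then the elements of $\Theta$ below $\otp C_\gamma$ are bounded in it. In this case put $W'=W$ and let $Q$ be a final segment of $C_\gamma$ with no limit point in $\Gamma$. In both cases \eqref{eq:limit} gives $T_\delta\cup W'=T_{<\delta}\cup W'$ for each limit point $\delta\le\gamma$ of $Q$. Hence the trees $T_\delta\cup W'$ with $\delta=\beta$ or $\beta<\delta\in Q$ form a continuous chain with union $T_\gamma\cup W$. Its steps are free by induction.

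(2) Each element of $T_\gamma$ is obtained from the empty sequence or from some $\eta_\beta$ with $\beta\le\gamma$ by appending finitely many ordinals at most $\gamma$. Thus $|T_\gamma|\le\lambda$. Let $V$ be the disjoint union of the sets $N(i)$. The principle $\diamondsuit_\Sigma$ yields functions
\[
g_\delta\colon(T^\circ\cap T_{<\delta})\times\mu\longrightarrow V\qquad(\delta\in\Sigma)
\]
such that each function $g\colon T^\circ\times\mu\to V$ extends some $g_\delta$; see \cite[\S VI.1]{EM}. A morphism $\varphi$ defines the function $g(t,i)=\varphi_i(t-t|i)$. All proper restrictions of $\eta=\eta_\delta$ lie in $T_{<\delta}$. So $\varphi\iota_\eta$ is the same for all $\varphi$ whose function extends $g_\delta$. Let $\psi_\eta$ be this morphism, or zero if there is no such $\varphi$.
\end{proof}

The next lemma replaces the counting argument $(*)$.

\begin{lem}\label{le:diamond}
Let $\A$ be an additive category with filtered colimits, $X$ a chain in $\A$ indexed by $\mu$, and $x\colon E\otimes X\to G$ a morphism in $\bfK(\A)$. Let $T$ be a tree as in Proposition~\ref{pr:tree} for $N=N(X,G)$. Suppose that for each $\chi\colon S\to\{0,1\}$ there is $z\colon E(T)\otimes X\to G$ in $\bfK(\A)$ with $z\iota_\eta=\chi(\eta)x$ for all $\eta$. Then $x=0$.
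\end{lem}

\begin{proof}
Put $\chi(\eta)=1$ if $\psi_\eta=f^\circ$ for some null-homotopic $f\colon E\otimes X\to G$, and $\chi(\eta)=0$ otherwise. Represent the corresponding $z$ by a cochain map and choose $\eta$ with $z^\circ\iota_\eta=\psi_\eta$. By Lemma~\ref{le:det}, we have $\chi(\eta)=1$ if and only if $z\iota_\eta=\chi(\eta)x$ is zero in $\bfK(\A)$. This forces $\chi(\eta)=1$ and $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Choose $\alpha$ so large that $\C$ is locally $\alpha$-presentable. We always take $\kappa\ge\alpha$ in Proposition~\ref{pr:tree}.

(1) Let $R$ be the right adjoint. Note that $F$ preserves coproducts, since $\bfK(F)$ does. Fix a chain $X$ in $\A$ indexed by $\mu$ and abbreviate $F(M\otimes X)$ to $FM$. By adjunction, Lemma~\ref{le:diamond} applies to any morphism $x\colon FE\to Y$ in $\bfK(\C)$, with the tree chosen for $G=RY$.

For such a tree put $S_\gamma=S(T_\gamma)$. As $L(T_\gamma)$ is free, the identity of $\bbZ^{(S_\gamma)}$ lifts to a morphism $E(T_\gamma)\to E^{(S_\gamma)}$. Composing with the retraction, we obtain
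\[
p_\gamma\colon E(T)\longrightarrow E^{(S_\gamma)},
\]
which is the projection on the last terms.

\emph{Step 1: for every chain, $\coprod_iFX_i=FP\to F\bar X$ is an epimorphism.} Let $q\colon F\bar X\to Y$ be its cokernel. It defines $x\colon FE\to Y$, and we choose the tree accordingly. Consider the composite
\[
w\colon FL(T)\longrightarrow(F\bar X)^{(S)}\longrightarrow Y^{(S)}.
\]
Its projection to $Y^{(S_\gamma)}$ factors via $p_\gamma$ through the zero map $(FP)^{(S_\gamma)}\to Y^{(S_\gamma)}$. These projections are jointly monic, because each morphism from an $\alpha$-presentable object to $Y^{(S)}$ factors through some $Y^{(S_\gamma)}$. Thus $w=0$. So for each $\chi$ the morphism $(F\bar X)^{(S)}\to Y$ with components $\chi(\eta)q$ is a cochain map $FE(T)\to Y$. Lemma~\ref{le:diamond} gives $x=0$, which means $q=0$.

\emph{Step 2: $\colim FX_i\to F\bar X$ is invertible.} This time let $q\colon FP\to Y$ be the cokernel of $F\Omega\to FP$. By Step~1 the morphism $\coprod_jF\Omega_j\to F\Omega$ is an epimorphism, so $Y=\colim FX_i$. The morphism $q$ defines $x\colon FE\to Y[1]$, and we choose a new tree accordingly. Let $V$ be the cokernel of $FL(T^\circ)\to FL(T)$. The $\iota_\eta$ induce a morphism $u\colon Y^{(S)}\to V$, and we claim that $u$ is invertible.

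By Step~1 for the chain $(L(T_\gamma)\otimes X)_{\gamma<\kappa}$, the morphism $\coprod_\gamma FL(T_\gamma)\to FL(T)$ is an epimorphism. Each $L(T_\gamma)$ is free, so its inclusion factors through the epimorphism $L(T^\circ)\oplus P^{(S)}\to L(T)$. It follows that $u$ is an epimorphism.

The composite of $E^{(S_\gamma)}\to E(T)$ with $p_\gamma$ is the identity on the last term. So on the middle term it differs from the identity by a map factoring through $\Omega^{(S_\gamma)}$. Hence $p_\gamma$ induces a left inverse of the restriction $u_\gamma\colon Y^{(S_\gamma)}\to V$. In particular, $u_\gamma$ is the kernel of its cokernel. The same holds for $u=\colim u_\gamma$, since $\alpha$-filtered colimits commute with kernels \cite[1.59]{AR} and with cokernels. This proves the claim.

For each $\chi$ we now have the cochain map $FE(T)\to Y[1]$ given by
\[
FL(T)\longrightarrow V\xrightarrow{u^{-1}}Y^{(S)}\xrightarrow{\ \chi\ }Y.
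\]
By Lemma~\ref{le:diamond} we get $x=0$, that is, $q$ factors through $FP\to F\bar X$. So $Y\to F\bar X$ is a split monomorphism. It is an epimorphism by Step~1.

(2) The category $\B$ is closed under direct summands, as these are $\alpha$-filtered colimits. It is closed under coproducts, since a right approximation of a coproduct of objects in $\B$ splits. Let $X$ be a chain in $\B$ indexed by $\mu$, with colimit $\bar X$ in $\C$. Choose a right approximation $\pi\colon B\to\bar X$, and let $G$ be the complex $\Ker\pi\to B\to\bar X$ in degrees $-2,-1,0$.

Since $P\otimes X\in\B$, the identity of $\bar X$ lifts to a cochain map $x\colon E\otimes X\to G$. Two cochain maps $E\otimes X\to G$ that agree in degree zero are homotopic. Choose the tree for $N(X,G)$. The object $L(T)\otimes X$ is the $\alpha$-filtered colimit of the objects $L(T_\gamma)\otimes X\in\B$, so it lies in $\B$. Therefore each $\chi$, viewed as a morphism $\bar X^{(S)}\to\bar X$, lifts to a cochain map $z\colon E(T)\otimes X\to G$, and $z\iota_\eta\simeq\chi(\eta)x$. By Lemma~\ref{le:diamond} the map $x$ is null-homotopic. Hence $\pi$ splits and $\bar X\in\B$.
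\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{th:indep}]
Statement (1) follows from Theorems~\ref{th:adj} and \ref{th:sharp}(1). In (2), closure under filtered colimits gives a right adjoint $R$ by Theorem~\ref{th:adj}. Given $R$, the degree zero part of the counit $RY\to Y$ is a right $\B$-approximation of $Y\in\A$, as observed in \cite{MS}. Finally, suppose that approximations exist. Then $\B$ is closed under coproducts, as it is closed under summands. An $\alpha$-filtered colimit is an $\alpha$-pure quotient of the coproduct of its terms, so Theorem~\ref{th:sharp}(2) applies.
\end{proof}

We also obtain a converse of Krause's theorem on derived categories.

\begin{cor}
Suppose that $0^\#$ does not exist. Let $\A$ be a locally presentable exact category whose exact sequences are closed under $\alpha$-filtered colimits for some $\alpha$. Then $\bfK(\A)\to\bfD(\A)$ has a right adjoint if and only if the exact sequences are closed under all filtered colimits.
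\end{cor}

\begin{proof}
Sufficiency is \cite[Theorem~1.2]{Kr}. If the right adjoint exists, then each complex $Y$ has a right approximation $Z\to Y$ by acyclic complexes in $\bfK(\A)$ \cite[Proposition~9.1.18]{Ne}. Adding the canonical map $\operatorname{Cone}(\id_Y)[-1]\to Y$ gives one in $\bfC(\A)$. Apply Theorem~\ref{th:sharp}(2) to the acyclic complexes in $\bfC(\A)$, and view exact sequences as complexes.
\end{proof}

\section{Strongly compact cardinals}

The two examples in this section prove the second half of Theorem~\ref{th:indep}. Let $\kappa$ be strongly compact. Thus $\kappa$ is inaccessible, and every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter.

\begin{exm}
The free abelian groups provide right approximations in $\Ab$ and are not closed under filtered colimits. They are known to be closed under $\kappa$-pure quotients; compare \cite{ST}. Indeed, each subgroup of cardinality less than $\kappa$ of such a quotient embeds into a free group, and this implies that the quotient is free \cite[\S II.3]{EM}. So statement (2) of Theorem~\ref{th:indep} fails.
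\end{exm}

For statement (1) we use the kernel functor on the category $\Mor\C$ of morphisms in an abelian category $\C$.

\begin{lem}\label{le:ker}
If $\C$ is abelian with enough injective objects, then the functor $\bfK(\Ker)\colon\bfK(\Mor\C)\to\bfK(\C)$ has a right adjoint.
\end{lem}

\begin{proof}
Let $0\to Y\to I\xrightarrow{f}J$ be exact in $\C$ with $I$ and $J$ injective. Consider the sequence
\begin{equation}\label{eq:res}
(0\to I)\longrightarrow(I\xrightarrow{(1,0)}I\oplus J)\longrightarrow(I\xrightarrow{f}J)
\end{equation}
in $\Mor\C$. On the targets the maps are $(1,-f)\colon I\to I\oplus J$ and $(f,1)\colon I\oplus J\to J$, and on the sources the second map is the identity. Let $u\colon X_1\to X_0$ be an object of $\Mor\C$. We claim that $\Hom(u,-)$ turns \eqref{eq:res} into a resolution of $\Hom_\C(\Ker u,Y)$.

A map $\Ker u\to Y$ extends to $a\colon X_1\to I$, and then $fa=a'u$ for some $a'\colon X_0\to J$. If such a pair $(a,a')$ induces zero on $\Ker u$, then $a=bu$ for some $b\colon X_0\to I$, and $(b,a'-fb)$ lifts it to the middle term. Finally, the first map in \eqref{eq:res} is the kernel of the second. This proves the claim.

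Now let $Y$ be a complex. Choose an exact sequence $0\to Y\to I\to J$ of complexes where $I$ and $J$ have injective terms, and let $G$ be the total complex of \eqref{eq:res}. For a complex $u$ in $\Mor\C$, taking products over all degrees gives a four term exact sequence of Hom-complexes. Therefore $\Hom_{\bfK(\Mor\C)}(u,G)\cong\Hom_{\bfK(\C)}(\Ker u,Y)$.
\end{proof}

\begin{exm}
Let $k=\mathbb F_2$ and let $\V$ be the category of $k$-vector spaces of cardinality less than $\kappa$. Let $\C$ be the category of functors $\V\to\Ab$ that preserve products of fewer than $\kappa$ objects. Limits, cokernels and $\kappa$-filtered colimits in $\C$ are formed pointwise, so $\C$ is abelian. Exact sequences in $\V$ split, so the objects of $\C$ preserve all $\kappa$-small limits. Hence $\C$ is locally $\kappa$-presentable, and its objects are the $\kappa$-directed colimits of representable functors $h^V=\Hom_k(V,-)$ \cite[1.46]{AR}. Monomorphisms between representable functors split.

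Let $M\in\C$ and $x\in M(V)$. Since $V$ has fewer than $\kappa$ subspaces, there is a smallest one $V'$ with $x\in M(V')$, and the image of $x\colon h^V\to M$ is $h^{V'}$. So every object is a $\kappa$-directed union of representable subobjects. A representable functor has fewer than $\kappa$ representable subobjects, and therefore all its subobjects are representable.

We show that $h^V$ is injective. Let $M'\subseteq M$ and $f\colon M'\to h^V$, and write $M$ as a $\kappa$-directed union of representable subobjects $M_i$. As $M'\cap M_i$ is a direct summand of $M_i$, the restriction of $f$ extends to $f_i\colon M_i\to h^V$. Choose a $\kappa$-complete ultrafilter on the index set containing all sets $\{j\mid j\ge i\}$. We have $|\Hom(M_i,h^V)|<\kappa$, so $f_j|_{M_i}$ takes one value $g_i$ for almost all $j$. The $g_i$ are compatible and define an extension of $f$ to $M$.

Consequently each $M_i$ is a direct summand of $M$, and $M$ embeds into the injective object $\prod_iM_i$. By Lemma~\ref{le:ker}, the functor $\bfK(\Ker)$ has a right adjoint.

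On the other hand, the canonical morphism from the coproduct to the product of countably many copies of $h^k$ is the restriction map
\[
\Hom_k(k^{\mathbb N},-)\longrightarrow\Hom_k(k^{(\mathbb N)},-).
\]
It has a non-zero kernel, although it is a filtered colimit of split monomorphisms. So $\Ker\colon\Mor\C\to\C$ is an additive functor between locally presentable abelian categories which does not preserve filtered colimits. Thus statement (1) of Theorem~\ref{th:indep} fails.
\end{exm}

We have not determined the exact large cardinal strength of the failure of either statement.

\end{document}
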